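\documentclass[12pt]{amsart}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\HH}{\mathfrak H}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\mov}{mov}
\DeclareMathOperator{\gon}{gon}
\DeclareMathOperator{\genus}{genus}
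\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\Sym}{Sym}
\numberwithin{equation}{section}

\title{The Galois Group of a Modular Parametrization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let \(\pi_E:X_0(M)\to E\) be a strong Weil parametrization, and let
\(\Gamma\subset\mathrm{PSL}_2(\R)\) be the group that leaves it invariant.
For all but finitely many \(E\), we prove that the induced covering
\(\Gamma\backslash\HH^*\to E\) has alternating or symmetric monodromy, and that
every curve strictly between \(X_0(M)\) and \(E\) is the modular curve of a
subgroup of \(\Gamma\). For squarefree \(M\), the monodromy group of \(\pi_E\)
lies between \(W\wr S_b\) and its commutator subgroup, where \(W\) is the group
of Atkin--Lehner involutions fixing \(\pi_E\) and \(b=\deg\pi_E/|W|\).
The structure theorem extends to all optimal morphisms from \(X_0(N)\) when
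\(N\) is at most a fixed power of \(M\) and \(\ord_2(N)\) is bounded.
As an application, we describe the number fields generated by preimages of
rational points of \(E\). The proof compares the ramification of the covering
with the number of supersingular points.
\end{abstract}

\maketitle

\section{Introduction}

Let \(E/\Q\) be a strong Weil curve of conductor \(M\), with modular
parametrization \(\pi_E:X_0(M)\to E\). Most results about \(\pi_E\) concern its
degree and its Manin constant. Jeon and Kwon \cite{JK} showed that, if the
Manin constant is \(1\), then the composites of \(\pi_E\) with the degeneracy
maps give a \(\Z\)-basis of \(\Hom_\Q(J_0(N),E)\) for each multiple \(N\) of
\(M\). Chi, Liu and Nie \cite{CLN} have since proved that the Manin constant is
always \(1\). Derickx, Jeon, Kwon and Orli\'c \cite{DJKO} gave an algorithm
that finds the degrees of all morphisms from \(X_0(N)\) to elliptic curves.

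These results list the morphisms, but they leave open two questions about each
morphism as a covering. Through which curves does it factor? What is its Galois
group? We answer the first question for all but finitely many strong Weil
parametrizations. For the part of the covering that does not come from Fuchsian
groups, we answer the second up to index two.

Let \(\HH\) be the upper half-plane and put \(\HH^*=\HH\cup\mathbb P^1(\Q)\).
We view a nonconstant morphism \(g\) from \(X_0(N)\) to a curve as a function on
\(\HH\), and set
\[
 \Gamma_g=\{\gamma\in\mathrm{PSL}_2(\R):g\circ\gamma=g\},
 \qquad X_g=\Gamma_g\backslash\HH^* .
\]
Then \(g\) factors through \(X_g\). An \emph{intermediate curve} of
\(g:X\to E\) is a smooth projective complex curve \(Y\) with
\(\C(E)\subsetneq\C(Y)\subseteq\C(X)\). Monodromy groups are geometric unless we
say otherwise.

\begin{theorem}\label{thm:main}
There is an absolute constant \(M_0\) with the following property. Let \(E/\Q\)
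be a strong Weil curve of conductor \(M\ge M_0\), and let \(b\) be the degree of
\(X_{\pi_E}\to E\).
\begin{enumerate}
\item One has \(b>M^{1/7}\), and the monodromy group of \(X_{\pi_E}\to E\) is
\(A_b\) or \(S_b\).
\item The intermediate curves of \(\pi_E\) are exactly the curves
\(\Gamma\backslash\HH^*\) with
\(\Gamma_0(M)\subseteq\Gamma\subseteq\Gamma_{\pi_E}\).
\end{enumerate}
\end{theorem}

The theorem allows additive reduction and complex multiplication. For
semistable curves it leads to a description of the whole monodromy group.

\begin{theorem}\label{thm:semistable}
In Theorem~\ref{thm:main}, suppose that \(M\) is squarefree. Let \(W\) be the
group of Atkin--Lehner involutions \(w\) with \(\pi_E\circ w=\pi_E\). Then
\(X_{\pi_E}=X_0(M)/W\), so \(b=\deg\pi_E/|W|\). The monodromy group \(\cG\) of
\(\pi_E\) satisfies
\[
 \{(w_1,\dots,w_b)\in W^b:w_1\cdots w_b=1\}\rtimes A_b
 \ \subseteq\ \cG\ \subseteq\ W\wr S_b .
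\]
\end{theorem}

At higher levels, call a nonconstant morphism \(g:X_0(N)\to E'\) to an elliptic
curve \emph{optimal} if \(J_0(N)\to E'\) has connected kernel. Every nonconstant
morphism is an optimal one followed by an isogeny and a translation.

\begin{theorem}\label{thm:higher}
For each \(A\ge1\) there is a constant \(M_0(A)\) with the following property.
Let \(E'/\Q\) have conductor \(M\ge M_0(A)\), and let \(N\le M^A\) be a multiple
of \(M\) with \(\ord_2(N)\le A\). Let \(g:X_0(N)\to E'\) be an optimal morphism
over \(\Q\). Then \(X_g\to E'\) has degree \(b>M^{1/7}\) and monodromy group
\(A_b\) or \(S_b\). The intermediate curves of \(g\) are exactly the curves
\(\Gamma\backslash\HH^*\) with \(\Gamma_0(N)\subseteq\Gamma\subseteq\Gamma_g\).
\end{theorem}

The central step needs no condition on the level or on the conductor.

\begin{theorem}\label{thm:minimal}
For each \(\varepsilon>0\) there is a constant \(d_0(\varepsilon)\) with the
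following property. Let \(g:X_0(N)\to E'\) be an optimal morphism over \(\Q\)
with \(\deg g\ge\max\{d_0(\varepsilon),N^{1+\varepsilon}\}\). Then \(g\) has a
unique minimal intermediate curve \(Y\). The factorization
\(X_0(N)\to Y\to E'\) is defined over \(\Q\), and the monodromy group of
\(Y\to E'\) is \(A_b\) or \(S_b\), where \(b=\deg(Y\to E')\).
\end{theorem}

Morphisms to elliptic curves of positive rank are studied mainly because their
fibers give infinitely many points of fixed degree \cite{DO}. Our results
describe the fields of these points.

\begin{corollary}\label{cor:points}
Let \(g\) and \(b\) be as in any of the preceding theorems. For all but finitely
many rational points \(P\) of the target, the fiber \(g^{-1}(P)\) is one closed
point \(x\). The field \(\Q(x)\) has a unique minimal subfield other than
\(\Q\). This subfield has degree \(b\), and its Galois closure has group \(A_b\)
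or \(S_b\).
\end{corollary}

We do not decide between \(A_b\) and \(S_b\), and we have not computed \(M_0\).
The proofs use the classification of finite simple groups through a theorem of
Liebeck and Saxl \cite{LS}. The main theorems of \cite{JK} and \cite{CLN} are
needed only for the case \(N>M\) of Theorem~\ref{thm:higher}.

The study of \(\pi_E\) as a branched covering goes back to Mazur and
Swinnerton-Dyer \cite{MSD}; see Delaunay \cite{Delaunay} for computations of its
critical points. Curves dominated by modular curves were studied by Baker,
Gonz\'alez-Jim\'enez, Gonz\'alez and Poonen \cite{BGGP}. We know of no earlier
determination of the monodromy for an infinite family of strong Weil
parametrizations.

Our starting point is that \(\deg\pi_E\) exceeds the genus of \(X_0(M)\) by a
power of \(M\) \cite{Watkins}. If \(\rho\) is the ratio of the index of
\(\Gamma_0(M)\) to the degree, then inertia moves a proportion \(O(\rho)\) of
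the sheets. Using this to restrict monodromy is the method of \cite{GT,LS} for
coverings of bounded genus; see also \cite{NZ}. Here the genus is unbounded, and
ramification does not exclude actions of products of alternating groups on
tuples of subsets. We exclude them arithmetically. By Ogg's count of
supersingular points \cite{Ogg}, some decomposition group fixes a proportion at
least about \(\rho\) of the sheets. In each unwanted action, the Weil bound for
auxiliary curves limits this proportion to about \(\rho^2\).

Section~\ref{sec:background} collects the degree bounds and the group theory.
Section~\ref{sec:minimal} proves Theorem~\ref{thm:minimal}.
Section~\ref{sec:modular} identifies the minimal intermediate curve with \(X_g\)
and proves Theorems~\ref{thm:main} and~\ref{thm:higher} and
Corollary~\ref{cor:points}. Section~\ref{sec:AL} proves
Theorem~\ref{thm:semistable} and treats the curves between \(X_1(M)\) and
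\(X_0(M)\).

\section{Notation and background}\label{sec:background}

We identify congruence subgroups with their images in \(\mathrm{PSL}_2(\R)\).
Write \(\psi(N)=N\prod_{p\mid N}(1+1/p)\) for the index of \(\Gamma_0(N)\). The
genus formula gives
\begin{equation}\label{eq:genus}
 2\genus(X_0(N))-2\le\psi(N)/6 .
\end{equation}
The group \(\Gamma_g\) is discrete, because it is closed and its orbits lie in
fibers of \(g\). It therefore contains \(\Gamma_0(N)\) with finite index, and it
lies in the commensurator \(\mathrm{PGL}_2^+(\Q)\).

\subsection{A lower bound for degrees}

Watkins's bound \cite{Watkins} implies
\begin{equation}\label{eq:watkins}
 \deg\pi_E\gg M^{7/6}(\log M)^{-2}.
\end{equation}
The integral old basis of Jeon and Kwon transfers it to higher levels.

\begin{lemma}\label{lem:degree}
Let \(M\) be large in terms of \(A\), and let \(N\le M^A\) be a multiple of
\(M\). Every nonconstant morphism \(g\) over \(\Q\) from \(X_0(N)\) to an
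elliptic curve of conductor \(M\) satisfies \(\deg g\ge M^{1/7}\psi(N)\).
\end{lemma}

\begin{proof}
Let \(E\) be the strong Weil curve in the isogeny class of the target, and let
\(f=\sum a_nq^n\) be its newform. If \(N=M\), then \(g\) factors through
\(\pi_E\), and \eqref{eq:watkins} suffices.

In general we compose \(g\) with an isogeny of degree at most \(163\)
\cite{Mazur,Kenku} and assume that the target is \(E\). By
\cite[Theorem~1.2]{JK} and \cite[Theorem~1.1]{CLN}, the pullback of a N\'eron
differential under \(g\) corresponds to the cusp form
\[
 F(\tau)=\sum_{r\mid N/M}b_r\,r f(r\tau)=\sum_{n\ge1}c_nq^n,
 \qquad b_r\in\Z .
\]
By Rankin's formula \cite{Rankin}, the residue of \(\sum c_n^2n^{-s}\) at
\(s=2\) is an absolute constant times \(\psi(N)^{-1}\int_{X_0(N)}|F|^2dx\,dy\).
It thus equals \(\deg g/\psi(N)\) times a constant depending only on \(E\).

Let \(r\) be the least index with \(b_r\ne0\). If \(\gcd(n,N)=1\), then
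\(c_{rn}=b_rra_n\). For \(s>2\) we obtain
\[
 \sum_nc_n^2n^{-s}\ge r^{2-s}\sum_{\gcd(n,N)=1}a_n^2n^{-s}.
\]
The bound \(a_{p^j}^2\le(j+1)^2p^j\) gives
\(\sum_ja_{p^j}^2p^{-2j}\le(1-1/p)^{-4}\). Comparing the residues for \(F\) and
\(f\), we find
\[
 \frac{\deg g}{\psi(N)}\ge\frac{\deg\pi_E}{\psi(M)}
 \prod_{p\mid N}\Bigl(1-\frac1p\Bigr)^4\gg_AM^{1/6}(\log M)^{-3}.\qedhere
\]
\end{proof}

\subsection{Monodromy groups}\label{subsec:monodromy}

Let \(g:X=X_0(N)\to E'\) be an optimal morphism over \(\Q\), and put
\[
 d=\deg g,\qquad \rho=\psi(N)/d .
\]
Let \(L\) be the Galois closure of \(\Q(X)/\Q(E')\), and let \(\cA\) be its
Galois group. This group acts on the set \(\Omega\) of the \(d\) embeddings of
\(\Q(X)\) in \(L\) over \(\Q(E')\). Let \(\cG\subseteq\cA\) be the geometric
monodromy group, and let \(\cI\subseteq\cG\) be generated by all inertia groups
at geometric points of \(E'\). Both subgroups are normal in \(\cA\).
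Intermediate curves correspond to quotients of the \(\cG\)-set \(\Omega\) with
more than one element. Minimal intermediate curves correspond to primitive
quotients.

For a permutation \(\sigma\) of a finite set \(S\), let \(\mov(\sigma,S)\) be
the proportion of points that it moves. This proportion does not increase on
passing to a quotient of a transitive set. Choose one inertia generator
\(\sigma_j\) for each branch point of \(g\).

\begin{lemma}\label{lem:inertia}
The group \(\cI\) is transitive on \(\Omega\), and
\(\sum_j\mov(\sigma_j,\Omega)\le\rho/3\).
\end{lemma}

\begin{proof}
The set of \(\cI\)-orbits corresponds to an unramified covering \(E''\to E'\)
through which \(g\) factors. The homomorphism \(J_0(N)\to E'\) factors through
the associated isogeny. Its kernel is connected, so the isogeny has degree one.

A permutation of \(\Omega\) with \(c\) cycles moves at most \(2(d-c)\) points.
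The Riemann--Hurwitz formula and \eqref{eq:genus} give the inequality.
\end{proof}

\subsection{Permutation groups}

Write \(\binom Zk\) for the set of \(k\)-element subsets of a finite set \(Z\).

\begin{theorem}[Liebeck--Saxl \cite{LS}]\label{thm:LS}
Let \(G\) be a primitive permutation group on a finite set \(S\). Suppose that
some \(\sigma\ne1\) in \(G\) has \(\mov(\sigma,S)<1/3\). Then there are a set
\(Z\) of size \(n\ge5\) and integers \(r\ge1\) and \(1\le k\le n/2\) such that
\(S=\binom Zk^r\) and \(A_n^r\subseteq G\subseteq S_n\wr S_r\), in the product
action.
\end{theorem}

\begin{lemma}\label{lem:subsets}
If \(\sigma\in\Sym(Z)\) and \(1\le k\le|Z|/2\), then
\(\mov\bigl(\sigma,\binom Zk\bigr)\ge\frac12\mov(\sigma,Z)\).
\end{lemma}

\begin{proof}
Choose uniformly a pair \((z,S)\) with \(z\in S\in\binom Zk\). Given \(z\) with
\(\sigma z\ne z\), the probability that \(\sigma z\notin S\) is
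\((|Z|-k)/(|Z|-1)\ge1/2\).
\end{proof}

\section{The minimal intermediate curve}\label{sec:minimal}

We keep the notation of Subsection~\ref{subsec:monodromy} and assume the
hypotheses of Theorem~\ref{thm:minimal}. Since
\(\psi(N)\ll_\varepsilon N^{1+\varepsilon/2}\), there is an integer \(B\ge2\),
depending only on \(\varepsilon\), such that
\begin{equation}\label{eq:B}
 \rho\le d^{-1/B}
\end{equation}
for large \(d\). In this section \(d\) is always assumed large in terms of \(B\).

\subsection{Alternating factors}

For \(\omega\in\Omega\), let \(\cI_\omega\) be its stabilizer in \(\cI\). These
subgroups are conjugate in \(\cI\).

\begin{definition}
An \emph{alternating factor} is a finite \(\cI\)-set \(Z\) with \(|Z|\ge3/\rho\)
such that \(\cI\) induces \(\Alt(Z)\) or \(\Sym(Z)\) and \(\cI_\omega\) is not
transitive on \(Z\).
\end{definition}

\begin{lemma}\label{lem:support}
Let \(Z\) be an alternating factor. Then \(\cI_\omega\) has a unique orbit of
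size at least \(|Z|-B\). Its complement \(S_Z(\omega)\) has size \(k_Z\)
independent of \(\omega\), and \(1\le k_Z\le B\).
\end{lemma}

\begin{proof}
Put \(n=|Z|\), so that \(d\le n^B\) by \eqref{eq:B}. If \(\cI_\omega\)
stabilizes a subset of size \(j\), then \(\Omega\) surjects onto \(\binom Zj\).
Hence \(\binom nj\le n^B\). As \(n\) is large, this forces \(j\le B\) or
\(j\ge n-B\). If every orbit had size at most \(B\), some union of orbits would
have size in \((B,2B]\). So there is an orbit of size at least \(n-B\). It is
unique, and it is not all of \(Z\).
\end{proof}

\begin{lemma}\label{lem:independent}
There are at most \(B\) isomorphism classes of alternating factors. If
\(Z_1,\dots,Z_t\) represent them and \(k_i=k_{Z_i}\), then
\begin{equation}\label{eq:product}
 \Omega\longrightarrow\prod_{i=1}^t\binom{Z_i}{k_i},
 \qquad\omega\longmapsto(S_{Z_i}(\omega))_i,
\end{equation}
is surjective, and its fibers all have the same size.
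\end{lemma}

\begin{proof}
Let \(Z_1,\dots,Z_t\) be any pairwise nonisomorphic alternating factors. The
commutator subgroup \(\cI'\) surjects onto each \(\Alt(Z_i)\). Suppose that two
of these surjections, with indices \(i\ne j\), have the same kernel. Since
\(\operatorname{Aut}(A_n)=S_n\) for \(n>6\), there is an \(\cI'\)-equivariant
bijection \(Z_i\to Z_j\). An element of \(S_n\) is determined by its conjugation
action on \(A_n\), so this bijection is \(\cI\)-equivariant. This is a
contradiction.

Surjections onto nonabelian simple groups with distinct kernels are jointly
surjective. Thus \(\cI'\) surjects onto \(\prod_i\Alt(Z_i)\), and
\eqref{eq:product} is a map of transitive \(\cI\)-sets. Counting gives
\((3/\rho)^t\le d\le\rho^{-B}\), so \(t\le B\).
\end{proof}

Every primitive quotient of \(\Omega\) is built from alternating factors.

\begin{lemma}\label{lem:primitive}
Let \(\cH\) be a group with \(\cI\subseteq\cH\subseteq\cA\). Let \(\Omega'\) be
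a primitive quotient of the \(\cH\)-set \(\Omega\) with \(|\Omega'|>1\). As an
\(\cI\)-set, \(\Omega'\) is a nonempty product of sets \(\binom Zk\), where the
\(Z\) are pairwise nonisomorphic alternating factors and \(1\le k\le k_Z\).
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:inertia}, the group \(\cI\) is transitive on \(\Omega'\) and is
generated by elements \(\sigma\) with \(\mov(\sigma,\Omega')\le\rho/3\).
Theorem~\ref{thm:LS} therefore applies to the image of \(\cH\). Let \(n,k,r\) be
the resulting integers.

An element of \(S_n\wr S_r\) outside \(S_n^r\) fixes at most a proportion
\(1/5\) of \(\Omega'\). So the image of \(\cI\) lies in \(S_n^r\). By
Lemma~\ref{lem:subsets}, a nontrivial element of \(S_n^r\) moves a proportion at
least \(1/n\). Hence \(n\ge3/\rho\).

The image of \(\cI\) is normalized by \(A_n^r\), and by transitivity it projects
nontrivially to each coordinate. Taking commutators shows that it contains
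\(A_n^r\). The coordinates thus give \(r\) nonisomorphic \(\cI\)-sets of size
\(n\). In each of them \(\cI_\omega\) stabilizes a \(k\)-subset, so each is an
alternating factor \(Z\). That subset cannot contain the large orbit, so it lies
in \(S_Z(\omega)\).
\end{proof}

\subsection{The auxiliary curves}

Identify each \(Z_i\) with the set of its point stabilizers in \(\cI\). The
group \(\cA\) then acts by conjugation on the disjoint union
\(\widetilde Z=\bigcup_iZ_i\). This action extends that of \(\cI\) and permutes
the \(Z_i\). The map
\[
 \omega\longmapsto S(\omega)=\bigcup_iS_{Z_i}(\omega)\subseteq\widetilde Z
\]
is \(\cA\)-equivariant, and \(|S(\omega)|\le B^2\).

Let \(Z_i^*\) be the union of the \(\cA\)-translates of \(Z_i\). It corresponds
to a finite covering \(C_i\to E'\) over \(\Q\). The curve \(C_i\) is smooth and
projective and has at most \(B\) geometric components. The \emph{total genus} of
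such a curve is the sum of the genera of its geometric components.

\begin{lemma}\label{lem:aux-genus}
The total genus of \(C_i\) is at most \(B\rho|Z_i|\).
\end{lemma}

\begin{proof}
For every alternating factor \(Z\), Lemmas~\ref{lem:subsets}
and~\ref{lem:support} give \(\mov(\sigma_j,Z)\le2\mov(\sigma_j,\Omega)\). By
Lemma~\ref{lem:inertia}, the ramification divisor of \(C_i\to E'\) has degree at
most \(2B\rho|Z_i|/3\). The total genus is therefore at most
\(B+B\rho|Z_i|/3\). We conclude using \(\rho|Z_i|\ge3\).
\end{proof}

Let \(\ell\) be the least prime not dividing \(6N\). Then \(\ell\ll\log d\).
Both \(X\) and \(E'\) have smooth models over \(\Z_{(\ell)}\). By the N\'eron
mapping property, \(g\) reduces to a morphism \(\bar g:\bar X\to\bar E'\), which
again has degree \(d\).

\begin{lemma}\label{lem:reduction}
The morphism \(\bar g\) is separable. There is a homomorphism from the absolute
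Galois group of \(\F_\ell(\bar E')\) to \(\cA\) under which \(\Omega\)
corresponds to \(\bar g\), and \(Z_i^*\) corresponds to a separable covering
\(\bar C_i\to\bar E'\) by a smooth projective curve of total genus at most
\(B\rho|Z_i|\).
\end{lemma}

\begin{proof}
Since \(g\) is optimal and \(\ell\) is an odd prime of good reduction, the map
\(J_0(N)\to E'\) is injective on invariant differentials modulo \(\ell\)
\cite[Corollary~1.1]{Mazur}. So \(\bar g\) is separable.

The valuation of \(\Q(E')\) defined by \(\bar E'\) is consequently unramified in
\(\Q(X)\), with separable residue extension. The same holds in the Galois
closure \(L\). Its decomposition group in \(\cA\) is then the Galois group of
the residue extension. This gives the homomorphism.

Normalize the smooth model of \(E'\) in the function field of \(C_i\). The
result is normal, proper and flat over \(\Z_{(\ell)}\). Its special fiber is
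generically \'etale over \(\bar E'\), hence geometrically reduced, and has
normalization \(\bar C_i\). Since the fibers are geometrically reduced,
\(h^0(\mathcal O)\) is the same on both, and therefore so is
\(h^1(\mathcal O)\). Normalization does not increase \(h^1(\mathcal O)\), so
Lemma~\ref{lem:aux-genus} gives the bound.
\end{proof}

\subsection{The supersingular estimate}

\begin{proposition}\label{prop:one}
One has \(t=1\) and \(k_1=1\).
\end{proposition}

\begin{proof}
Put \(K=k_1+\dots+k_t\). Lemma~\ref{lem:primitive} gives \(K\ge1\).

The supersingular points give Ogg's inequality \cite{Ogg}
\[
 \#\bar X(\F_{\ell^2})\ge(\ell-1)\psi(N)/12\ge\psi(N)/3 .
\]
The separable morphism \(\bar g\) is ramified at no more than \(\psi(N)/6\)
points, by \eqref{eq:genus}. Moreover \(\#\bar E'(\F_{\ell^2})\le(\ell+1)^2\).
Hence some \(P\in\bar E'(\F_{\ell^2})\) has at least \(\psi(N)/(6(\ell+1)^2)\)
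unramified \(\F_{\ell^2}\)-rational preimages.

Let \(\cD\subseteq\cA\) be the image of a decomposition group of
\(\F_{\ell^2}(\bar E')\) at \(P\). The orbits of \(\cD\) on \(\Omega\) and on
\(Z_i^*\) correspond to the closed points above \(P\) of \(\bar X\) and of
\(\bar C_i\), taken over \(\F_{\ell^2}\). The size of an orbit is the
ramification index times the residue degree. Thus the set \(\Omega^\cD\) of
fixed points satisfies
\begin{equation}\label{eq:lower}
 \frac{|\Omega^\cD|}{|\Omega|}\ge\frac{\rho}{6(\ell+1)^2}.
\end{equation}

Let \(U\subseteq\widetilde Z\) be the union of the \(\cD\)-orbits of size at
most \(B^2\). Every geometric component of \(\bar C_i\) covers \(\bar E'\), so
it has positive genus. The Weil bound and Lemma~\ref{lem:reduction} give
\(\#\bar C_i(\F_q)\le4qB\rho|Z_i|\) for each power \(q\) of \(\ell\). Therefore
\[
 |U\cap Z_i|\le B^2\sum_{f=1}^{B^2}\#\bar C_i(\F_{\ell^{2f}})
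 \le\theta|Z_i|,
 \qquad\theta=4B^5\ell^{2B^2}\rho .
\]
Here \(\theta<1\), by \eqref{eq:B} and \(\ell\ll\log d\).

If \(\omega\in\Omega^\cD\), then \(S(\omega)\) is \(\cD\)-stable of size at most
\(B^2\), so it lies in \(U\). The proportion of \(k_i\)-subsets of \(Z_i\)
contained in \(U\) is at most \(\theta^{k_i}\). Lemma~\ref{lem:independent} now
yields
\begin{equation}\label{eq:upper}
 \frac{|\Omega^\cD|}{|\Omega|}\le\theta^K .
\end{equation}
If \(K\ge2\), then \eqref{eq:B}, \eqref{eq:lower} and \eqref{eq:upper} imply
\[
 d^{1/B}\le\rho^{-1}\ll_B(\log d)^{4B^2+2},
\]
which is false for large \(d\). Hence \(K=1\).
\end{proof}

\begin{corollary}\label{cor:unique}
There is an \(\cA\)-equivariant surjection \(\Omega\to Z\), with
\(|Z|\ge3/\rho\), such that \(\cI\) induces \(\Alt(Z)\) or \(\Sym(Z)\). For each
group \(\cH\) between \(\cI\) and \(\cA\), it is the only primitive quotient of
the \(\cH\)-set \(\Omega\) with more than one element.
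\end{corollary}

\begin{proof}
Take \(Z=Z_1\), and send \(\omega\) to the single point of \(S(\omega)\). By
Lemma~\ref{lem:primitive} and Proposition~\ref{prop:one}, every primitive
quotient with more than one element is isomorphic to \(Z\) as an \(\cI\)-set.
The quotient map sends \(\omega\) to a point fixed by \(\cI_\omega\), and there
is only one such point.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:minimal}]
Let \(Y/\Q\) correspond to the \(\cA\)-set \(Z\), and apply
Corollary~\ref{cor:unique} with \(\cH=\cG\).
\end{proof}

\section{Modular quotients and the main theorems}\label{sec:modular}

It remains to identify \(Y\). Hecke correspondences show that \(Y\) is a modular
curve when its genus is large. A height bound excludes small genus.

\subsection{A central Hecke correspondence}

Let \(\Gamma\) be a Fuchsian group containing \(\Gamma_0(N)\). A \emph{Hecke
correspondence} for \(\Gamma\) is a \(\Gamma\)-bi-invariant function
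\(T:\mathrm{PGL}_2^+(\Q)\to\Z\) supported on finitely many cosets
\(\Gamma\alpha\). It sends the point \(\Gamma\tau\) to the divisor
\(\sum_{\Gamma\alpha}T(\alpha)\,\Gamma\alpha\tau\), and it acts on functions by
the same sum. Put \(\|T\|=\sum_{\Gamma\alpha}|T(\alpha)|\). We call \(T\)
\emph{symmetric} if \(T(\alpha^{-1})=T(\alpha)\), that is, if it equals its
transpose.

We need a correspondence of bounded size that is central in the endomorphism
ring of \(J_0(N)\). The least prime not dividing \(N\) is unbounded, so we work
at the prime \(2\) even when it divides \(N\). Let \(\mathsf E(\tau,s)\) be the
real-analytic Eisenstein series of level one. It is positive for real \(s>1\).

\begin{lemma}\label{lem:central}
There is a symmetric Hecke correspondence \(T\) for \(\Gamma_0(N)\), with
\(\|T\|\) bounded in terms of \(\ord_2(N)\), that has the following properties.
\begin{enumerate}
\item It commutes with \(\End_\Q(J_0(N))\).
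\item There is an integer \(c\ne0\) such that \(Tu=c(2^{2s-1}+2^{1-2s})u\)
whenever \(s>1\) and \(u\) is a \(\Gamma_0(N)\)-invariant linear combination of
functions \(\mathsf E(\alpha\tau,s)\) with \(\alpha\in\mathrm{PGL}_2^+(\Q)\).
\end{enumerate}
\end{lemma}

\begin{proof}
The Bernstein center of \(\mathrm{PGL}_2(\Q_2)\) \cite{Bernstein} contains an
element \(z\) with the following action. If \(\chi\) is a character of
\(\Q_2^\times\) with \(\chi^2\) unramified, then \(z\) acts on the subquotients
of the normalized principal series \(\operatorname{Ind}(\chi,\chi^{-1})\) by
\(\chi(2)^2+\chi(2)^{-2}\). On all other irreducible smooth representations it
acts by zero. These scalars are unchanged by quadratic twists.

Let \(e\) be the idempotent of the level subgroup at \(2\). Then \(ze\) is a
finite linear combination of double cosets, and it is determined by its action
on irreducible representations. The scalars above are compatible with
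\(\operatorname{Aut}(\C)\), so \(ze\) has rational coefficients. They are
unchanged by contragredients, so \(ze\) is invariant under inversion. Choose
\(c\) to clear the denominators, and let \(T\) be the correspondence on
\(X_0(N)\) defined by \(cze\). Then \(\|T\|\) depends only on \(\ord_2(N)\).

By the Eichler--Shimura relation, every element of \(\End_\Q(J_0(N))\) commutes
with the operators \(T_p\) for \(p\nmid N\). It therefore preserves the subspace
of \(S_2(\Gamma_0(N))\) belonging to each automorphic representation. On that
subspace \(T\) is a scalar. This proves (1).

For (2), note that the characteristic function of a connected component of an
adelic modular curve for \(\mathrm{PGL}_2\) is a linear combination of quadratic
characters of the determinant. The adelic lift of \(u\) thus lies in a sum of
quadratic twists of the representation generated by \(\mathsf E(\cdot,s)\). On
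all these twists, \(z\) acts by \(2^{2s-1}+2^{1-2s}\).
\end{proof}

\subsection{Quotients of large genus}

The first step of the next proof turns a linear equivalence of Hecke translates
into an equality of divisors. This device is familiar from the study of
automorphisms of \(X_0(N)\) \cite{KM}.

\begin{proposition}\label{prop:large-genus}
For each \(A\) there is a constant \(G(A)\) with the following property. Suppose
that \(\ord_2(N)\le A\), and let \(h:X_0(N)\to Y\) be a nonconstant morphism
over \(\Q\) with \(\genus(Y)>G(A)\). Then \(X_h\to Y\) is an isomorphism.
\end{proposition}

\begin{proof}
Write \(X=X_0(N)\), and take \(T\) from Lemma~\ref{lem:central}. Abramovich's
bound for the complex gonality \cite{Abramovich} gives
\(\deg h\cdot\gon(Y)\ge\gon(X)\ge7\psi(N)/800\). By \eqref{eq:genus}, we also
have \(\deg h\cdot(\genus(Y)-1)\le\psi(N)/12\). Hence
\(\gon(Y)\ge(\genus(Y)-1)/10\). Choose \(G(A)\) so that \(\gon(Y)>2\|T\|\).

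\smallskip
\emph{Step 1: the divisor \(h_*Tx\) depends only on \(h(x)\).}
Let \(R\) be an irreducible component of \(X\times_YX\) over \(\C\). For
\(r=(x,x')\in R\), put \(D(r)=h_*T(x-x')\). Since \(T\) commutes with
\(h^*h_*\), the class of \(D(r)\) lies in the finite group \(\ker h^*\). It is
therefore independent of \(r\). So \(D(r)-D(r')\) is principal, and its positive
part has degree at most \(2\|T\|\). The gonality bound forces \(D(r)=D(r')\).
Both projections \(R\to X\) are finite, so a given point of \(Y\) occurs in
\(D(r)\) for only finitely many \(r\). Hence \(D(r)=0\).

\smallskip
\emph{Step 2: passage to an effective correspondence.}
Put \(\Gamma=\Gamma_h\), and factor \(h\) as
\(X\xrightarrow{p}X_h\xrightarrow{h'}Y\). Then \(T'=p_*Tp^*\) is a symmetric
Hecke correspondence for \(\Gamma\), and \(h'_*T'x\) depends only on \(h'(x)\).

If \(\Gamma\alpha\ne\Gamma\beta\), then \(h\circ\alpha\ne h\circ\beta\) by the
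definition of \(\Gamma\). For general \(x\), no two terms of \(T'x\) therefore
have the same image in \(Y\). Define \(C(\alpha)=|T'(\alpha)|\). It follows that
\(h'_*Cx\) also depends only on \(h'(x)\).

Put \(Q=h'^*h'_*\) and \(a=\deg h'\). We have shown that \(QCQ=aQC\) as
correspondences on \(X_h\). Since \(Q\) and \(C\) are symmetric, transposition
gives \(QCQ=aCQ\). Thus
\begin{equation}\label{eq:commute}
 QC=CQ .
\end{equation}

\smallskip
\emph{Step 3: the group \(\Gamma^+\) generated by \(\Gamma\) and the support of
\(C\) is dense in \(\mathrm{PSL}_2(\R)\).}
For \(s>1\), the function
\[
 u_s(\tau)=\sum_{\gamma\in\Gamma_0(N)\backslash\Gamma}\mathsf E(\gamma\tau,s)
\]
is positive and \(\Gamma\)-invariant. By Lemma~\ref{lem:central}(2), it is an
eigenfunction of \(T'\) with eigenvalue \(c\deg(p)(2^{2s-1}+2^{1-2s})\). So
\(T'\) has infinitely many eigenvalues. If \([\Gamma^+:\Gamma]\) were finite,
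then \(T'\) would lie in a finite-dimensional algebra, which is impossible.

Since \(\Gamma\) is a lattice, it follows that \(\Gamma^+\) is not discrete. The
Lie algebra of its closure is nonzero and is normalized by the Zariski dense
group \(\Gamma\). It is therefore all of \(\mathfrak{sl}_2(\R)\).

\smallskip
\emph{Step 4: the hyperbolic metric descends to \(Y\).}
Let \(\lambda\) be hyperbolic area on \(X_h\), and write \(Q\lambda=v\lambda\)
with \(v\in L^1(\lambda)\). We have \(C\lambda=\|C\|\lambda\), so
\eqref{eq:commute} and the symmetry of \(C\) give
\[
 v(\tau)=\frac1{\|C\|}\sum_{\Gamma\alpha}C(\alpha)v(\alpha\tau)
\]
almost everywhere. Apply Jensen's inequality for the strictly convex function
\(\sqrt{1+t^2}\). The two sides of the resulting inequality have the same finite
integral, so equality holds almost everywhere. Hence \(v\) is
\(\Gamma^+\)-invariant. By Step~3 it is constant.

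Away from finitely many points, \(\lambda\) is thus the pullback of an area form
on \(Y\). Let \(\tau_1,\tau_2\in\HH\) lie above the same general point of \(Y\).
Let \(\phi\) be the local biholomorphism with \(h\circ\phi=h\) and
\(\phi(\tau_1)=\tau_2\). It is conformal and preserves hyperbolic area, so it is
an isometry. It therefore extends to an element of \(\mathrm{PSL}_2(\R)\), which
lies in \(\Gamma\) by analytic continuation. Hence \(\deg h'=1\).
\end{proof}

\subsection{Quotients of small genus}

We use the following factorization estimate. Here \(h_F\) is the stable Faltings
height.

\begin{theorem}[Masser--W\"ustholz \cite{MW}]\label{thm:MW}
Let \(J/\Q\) be an abelian variety. There are pairwise non-\(\Q\)-isogenous
\(\Q\)-simple abelian varieties \(J_i\) and a \(\Q\)-isogeny
\(J\to\prod_iJ_i^{e_i}\) of degree at most \(c\max\{1,h_F(J)\}^\kappa\), where
\(c\) and \(\kappa\) depend only on \(\dim J\).
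\end{theorem}

\begin{proposition}\label{prop:small-genus}
Let \(h:X_0(N)\to Y\) be a nonconstant morphism over \(\Q\) with
\(2\le\genus(Y)\le G\). Let \(E'\) be an elliptic quotient of \(J(Y)\) over
\(\Q\). Then there is a nonconstant morphism over \(\Q\) from \(X_0(N)\) to a
curve \(\Q\)-isogenous to \(E'\) whose degree is
\(\ll_G\psi(N)(\log N)^\kappa\), where \(\kappa\) depends only on \(G\).
\end{proposition}

\begin{proof}
Let \(\Lambda\) be the lattice of N\'eron differentials of \(J(Y)\), viewed on
\(Y\). Give it the norm
\(\|\eta\|^2=\frac i2\int_{Y(\C)}\eta\wedge\bar\eta\). The associated pairing is
real on \(\Lambda\), since \(Y\) and the differentials are defined over \(\R\).
The Faltings height of \(J(Y)\) over \(\Q\) equals
\(-\log\operatorname{covol}(\Lambda)+O_G(1)\), and it is at least \(h_F(J(Y))\).

Let \(0\ne\eta\in\Lambda\). The expansion \(h^*\eta=\sum c_nq^n\,dq/q\) has
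integer coefficients by the N\'eron mapping property; see
\cite[Lemma~4.2]{JK}. The least \(n\) with \(c_n\ne0\) satisfies
\(n\le2\genus(X_0(N))-1\le\psi(N)\). By Parseval's identity, the integral of
\(\frac i2h^*\eta\wedge h^*\bar\eta\) over the strip \(0\le x<1\), \(y>1/n\) is
\(\gg1/n\). This strip covers each point of \(X_0(N)\) at most \(O(n)\) times
\cite[Lemma~2.10]{Iwaniec}. Also \(\deg h\le\psi(N)\) by \eqref{eq:genus}. Hence
\(\|\eta\|^2\gg\psi(N)^{-3}\). Minkowski's theorem now bounds the covolume of
\(\Lambda\) from below, and we obtain
\[
 \max\{1,h_F(J(Y))\}\ll_G\log N .
\]

Theorem~\ref{thm:MW} provides an isogeny \(\phi:J(Y)\to E_1^e\times J'\) of
degree \(D\ll_G(\log N)^\kappa\). Here \(E_1\) is isogenous to \(E'\), \(e\ge1\),
and \(\Hom_\Q(E_1,J')=0\). Use the principal polarization of \(J(Y)\) to form
\(\phi\circ\phi^\vee\). This isogeny has degree \(D^2\) and is block diagonal.
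Its first block is the Gram matrix \(S\in M_e(\Z)\) of the degree pairing
\cite{DO} on the \(e\) coordinate maps \(Y\to E_1\). That block has degree
\((\det S)^2\), so \(\det S\le D\).

By Minkowski's theorem again, some nonzero integral combination of the
coordinate maps has degree \(\ll_GD\). We compose it with \(h\).
\end{proof}

\subsection{Proofs of the main theorems}

\begin{proof}[Proof of Theorem~\ref{thm:higher}]
Lemma~\ref{lem:degree} gives \(\rho\le M^{-1/7}\), and hence
\(\deg g\ge N^{1+1/(7A)}\). For large \(M\), Theorem~\ref{thm:minimal} gives a
factorization \(X_0(N)\xrightarrow{h}Y\to E'\) over \(\Q\). By
Corollary~\ref{cor:unique}, the second map has degree
\(b\ge3/\rho>M^{1/7}\) and is ramified. So \(\genus(Y)\ge2\).

If \(\genus(Y)\le G(A)\), then Proposition~\ref{prop:small-genus} and
Lemma~\ref{lem:degree} imply \(M^{1/7}\ll_A(\log M)^\kappa\). This is false for
large \(M\). Proposition~\ref{prop:large-genus} therefore gives \(Y=X_h\).

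We have \(\Gamma_h\subseteq\Gamma_g\), so minimality shows that \(X_g\) is \(Y\)
or \(E'\). In the second case, \(\Gamma_g\backslash\HH\) would have area
\(\pi\rho/3\). This contradicts the lower bound \(\pi/21\) for the covolume of a
Fuchsian group. Thus \(X_g=Y\).

Every intermediate curve of \(g\) dominates \(Y\). The curves between
\(X_0(N)\) and \(\Gamma_g\backslash\HH^*\) correspond, by covering theory, to
the groups between \(\Gamma_0(N)\) and \(\Gamma_g\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The conductor of an elliptic curve over \(\Q\) satisfies \(\ord_2(M)\le8\).
Apply Theorem~\ref{thm:higher} with \(N=M\) and \(A=8\).
\end{proof}

\subsection{Fibers over rational points}

\begin{proof}[Proof of Corollary~\ref{cor:points}]
Let \(\cH\subseteq\cA\) be a subgroup that does not contain \(\cI\). The curve
with function field \(L^\cH\) is ramified over \(E'\). If it has a rational
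point, it is geometrically connected of genus at least two. By Faltings' theorem
\cite{Faltings}, it has finitely many rational points.

There are finitely many such \(\cH\). So for all but finitely many
\(P\in E'(\Q)\), the point \(P\) is not a branch point and its decomposition
group in \(\cA\) contains \(\cI\). This group is the Galois group of the fiber
\(g^{-1}(P)\). It is transitive by Lemma~\ref{lem:inertia}, and
Corollary~\ref{cor:unique} gives the remaining assertions.
\end{proof}

\section{Squarefree levels and the curves between
\texorpdfstring{\(X_1\) and \(X_0\)}{X1 and X0}}\label{sec:AL}

In this section \(g=\pi_E\) and \(M\ge M_0\). We take \(M_0\) large enough that
\(b\ge6\).

\subsection{The Atkin--Lehner wreath product}

\begin{lemma}\label{lem:AL}
If \(M\) is squarefree, then \(X_{\pi_E}=X_0(M)/W\).
\end{lemma}

\begin{proof}
Put \(\Gamma=\Gamma_{\pi_E}\), and let \(p\) be a prime. The group \(\Gamma\)
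has a finite orbit on the Bruhat--Tits tree of \(\mathrm{PGL}_2(\Q_p)\). It
therefore fixes a vertex or the midpoint of an edge. The fixed set \(F_p\) of
\(\Gamma_0(M)\) is one vertex if \(p\nmid M\), and one closed edge if
\(p\mid M\).

Suppose that some \(\gamma\in\Gamma\) does not preserve \(F_p\). Then
\(p\mid M\), and \(\gamma\) fixes one endpoint \(v\) of \(F_p\) and moves the
other. The cusp forms of all congruence levels form a smooth representation of
\(\mathrm{SL}_2(\mathbb A_f)\). The stabilizer of the newform \(f\) of \(E\)
contains the closures of \(\Gamma_0(M)\) and \(\gamma\Gamma_0(M)\gamma^{-1}\).
Hence it contains the Iwahori subgroups of \(\mathrm{SL}_2(\Q_p)\) attached to
\(F_p\) and \(\gamma F_p\). These generate the stabilizer of \(v\). So \(f\) is
old at \(p\), a contradiction.

Thus \(\Gamma\) preserves every \(F_p\). It normalizes the Eichler order of
level \(M\), and so consists of Atkin--Lehner matrices.
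\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:semistable}]
By Lemma~\ref{lem:AL} and Theorem~\ref{thm:main}, the group \(\cG\) embeds in
\(W\wr S_b\), and its image in \(S_b\) contains \(A_b\). Regard \(W\) as an
\(\F_2\)-vector space. Let \(W^b_0\subseteq W^b\) be the subspace of vectors
with sum zero, and put \(V=\cG\cap W^b\). Then \(V\) is stable under \(A_b\). We
claim that \(V\supseteq W^b_0\).

If not, the annihilator \(V^\perp\subseteq(W^\vee)^b\) contains a nonconstant
vector. Subtracting its translate by a suitable \(3\)-cycle gives a nonzero
vector supported on at most three coordinates. Now subtract the translate of
this vector by a \(3\)-cycle that meets its support in one point. The result has
exactly two nonzero entries, both equal to some \(\chi\in W^\vee\). By
\(A_b\)-stability, every \((w_i)\in V\) satisfies
\(\chi(w_1)=\dots=\chi(w_b)\).

Let \(\cG_\chi\subseteq\F_2\wr S_b\) be the monodromy group of
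\(X_0(M)/\ker\chi\to E\). It acts on \(b\) pairs of sheets. The kernel of
\(\cG_\chi\to S_b\) lies in the diagonal subgroup \(\F_2\), which is central.
For \(3\le i\le b\), let \(x_i\in\cG_\chi\) be the element of order three above
\((1\,2\,i)\). It fixes every sheet outside the pairs numbered \(1,2,i\). For
\(i\ne j\), the element \((x_ix_j)^2\) is diagonal and fixes a sheet, so it is
trivial.

The relations \(x_i^3=(x_ix_j)^2=1\) are Carmichael's presentation of \(A_b\).
So the \(x_i\) generate a copy of \(A_b\). This subgroup contains all elements
of order three in \(\cG_\chi\), and it is therefore normal. The stabilizer in it
of a pair is the perfect group \(A_{b-1}\), which must fix both sheets of that
pair. Hence the subgroup has two orbits on the \(2b\) sheets. These orbits
define an intermediate curve of degree two over \(E\), contrary to
Theorem~\ref{thm:main}. The claim follows.

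Finally, \((W\wr S_b)/W^b_0\simeq W\times S_b\). The image of \(\cG\) in this
quotient has commutator subgroup \(\{0\}\times A_b\). Thus \(\cG\) contains
\(W^b_0\rtimes A_b\).
\end{proof}

\subsection{The curves \texorpdfstring{\(X_\Delta(M)\)}{X Delta(M)}}

Let \(X_\Delta(M)\) be a modular curve between \(X_1(M)\) and \(X_0(M)\), as in
\cite[Section~5]{JK}. Let \(\pi_\Delta:X_\Delta(M)\to E_\Delta\) be its optimal
parametrization in the isogeny class of \(E\). Define \(X_{\pi_\Delta}\) as in
the introduction.

\begin{corollary}
For \(M\ge M_0\), the covering \(X_{\pi_\Delta}\to E_\Delta\) has the same
degree \(b\) as \(X_{\pi_E}\to E\). Its monodromy group is \(A_b\) or \(S_b\).
\end{corollary}

\begin{proof}
By optimality there is an isogeny \(u:E_\Delta\to E\) with
\(u\circ\pi_\Delta=\pi_E\) on \(\HH\). Put
\(Y_\Delta=X_{\pi_E}\times_EE_\Delta\). Since \(u\) is unramified, the monodromy
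group of \(Y_\Delta\to E_\Delta\) contains the image of \(\cI\), and hence
contains \(A_b\). In particular \(Y_\Delta\) is connected.

The curve \(Y_\Delta\) is an unramified covering of \(X_{\pi_E}\). The natural
map \(\HH\to Y_\Delta\) therefore identifies it with
\(\Gamma'\backslash\HH^*\), where \(\Gamma'\) is the group fixing this map. That
group is \(\Gamma_{\pi_E}\cap\Gamma_{\pi_\Delta}=\Gamma_{\pi_\Delta}\).
\end{proof}

\end{document}
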